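\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb{C}}} \def\Z{{\mathbb{Z}}} \def\F{{\mathbb{F}}}
\def\w{\omega}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[A point count related to sums of consecutive cubes]
{An elementary point count on the $K3$ surface \\ related to sums of
consecutive cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The familiar identity
\[
3^3+4^3+5^3=6^3
\]
exhibits a cube which is a sum of consecutive cubes. Kuwata and Top
\cite{K-T} studied such identities by means of the surface
\begin{equation}\label{quartic}
xy(x^2+y^2-1)=z^3,
\end{equation}
whose smooth minimal model $S$ is a $K3$ surface of Picard number $20$.
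A Weierstrass model of $S$ is
\begin{equation}\label{weier}
y^2=x^3-t^4(t^2-1)^3 .
\end{equation}
Their main theorem gives, for every prime $p\geq5$ and every $n\geq1$,
the number $N(p,n)$ of solutions of \eqref{weier} in $\F_{p^n}$. The
answer is expressed in two ways: through the factorization of $p$ in the
Eisenstein integers, and through a cusp form of weight $3$ and level
$48$, which Ono recognized as an eta quotient.

The proof in \cite{K-T} determines the N\'eron-Severi group of $S$ with
its Galois action, and covers $S$ by a product of two curves. It then
uses $\ell$-adic cohomology, the Hecke characters of two elliptic curves
with complex multiplication, and the modularity of the product of these
characters. The eta quotient is identified by comparing coefficients.
We know of no other proof in the literature.

Here we count the solutions directly. The sum over a fibre of
\eqref{weier} is a multiple of one Jacobi sum $J$, and the remaining sum
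over $t$ turns out to be $\bar J\pm J$. Both $J$ and the coefficients of
the eta quotient are then read off from the list of Eisenstein integers
which have norm $p^n$ and are congruent to $1$ modulo $2$. Besides
factorization in the Eisenstein integers, we quote only the absolute
value of a Jacobi sum and Jacobi's series for $\eta^3$. The usual
transformation rule for eta quotients serves to check the weight, level
and character, and plays no part in the count.

One warning is necessary. For $n\geq2$ the statement printed in
\cite[Thm.~6.2]{K-T} needs a correction, because it identifies a trace
of Frobenius with a Fourier coefficient; as it stands it fails over
$\F_{25}$ and $\F_{49}$. We prove the corrected statement for all
$p\geq5$ and all $n\geq 1$. The two versions are compared in
Remark~\ref{correction}.

The tools are classical. For point counting with Jacobi sums see Weil
\cite{We}, and for a single curve $y^2=x^3+d$ see \cite[Ch.~18]{I-R}.
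The reduction of a Jacobi sum to a binomial coefficient goes back to
Jacobi and Cauchy. Other elliptic surfaces were treated by direct
summation of characters in \cite{C-H-U} and \cite{G-U}, while
\cite{L-S-Y} obtains Jacobi sums for certain $K3$ surfaces from Fermat
coverings. Our eta quotient is a twist of $\eta(2z)^3\eta(6z)^3$, whose
coefficients at primes were given by Stienstra and Beukers \cite{S-B};
see also \cite{C-C-L}. Sun \cite[Thm.~5.1]{Su} derived all its
coefficients from Jacobi's series, and the proof of
Proposition~\ref{coeff} is a shortened form of his argument.

In section 2 we evaluate $J$, and in section 3 we expand the eta
quotient. Section 4 contains the count and the resulting theorem. It
closes with some remarks, which recover the zeta function and the Picard
number of $S$.

\section{Elementary properties of a Jacobi sum}

Throughout, $p\geq5$ is a prime, $n\geq1$, and $r=p^n$.

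\subsection{Eisenstein integers}
Put $\w=(-1+\sqrt{-3})/2$. The ring $\Z[\w]$ has unique factorization,
its units are the $\pm\w^j$, and $1,\w,\w^2$ represent the nonzero
classes modulo $2$. So an element of odd norm has exactly two associates
$\pm\gamma$ in
\[
A=1+2\Z[\w].
\]
The set $A$ is closed under multiplication and complex conjugation. Let
$A_m$ be the set of its elements of norm $m$. If $p\equiv2\bmod3$, then
$p$ is prime in $\Z[\w]$. If $p\equiv1\bmod3$, then $p=\pi\bar\pi$ with
non-associate primes $\pi,\bar\pi\in A$. Hence
\begin{equation}\label{list}
A_{p^n}=\begin{cases}
\{\pm\pi^j\bar\pi^{\,n-j}\mid 0\leq j\leq n\}
  &\text{if $p\equiv1\bmod 3$,}\\
\{\pm p^{n/2}\}&\text{if $p\equiv2\bmod3$ and $n$ is even,}\\
\emptyset&\text{if $p\equiv2\bmod3$ and $n$ is odd.}
\end{cases}
\end{equation}
We set
\begin{equation}\label{alpha}
(\alpha,\beta)=\begin{cases}
\Bigl(\leg{-4}{p}\pi^2,\ \leg{-4}{p}\bar\pi^2\Bigr)
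  &\text{if $p\equiv1\bmod3$,}\\[3pt]
(p,\,-p)&\text{if $p\equiv2\bmod3$.}
\end{cases}
\end{equation}
In both cases $\alpha\beta=\leg{-3}{p}p^2$.

\subsection{The sum $J$}\label{sumJ}
Assume $r\equiv1\bmod3$. Let $\chi$ and $\rho$ be characters of $\F_r^*$
of order $3$ and $2$ respectively, with $\chi(0)=\rho(0)=0$. Note that
$\chi(-1)=1$ and $\rho(-1)=\leg{-4}{p}^n$. With all sums taken over
$\F_r$, put
\[
J=\sum_u\chi(u)\rho(1-u)=\sum_u\rho(u)\chi(1-u)\ \in\Z[\w].
\]
Since $\chi$, $\rho$ and $\chi\rho$ are nontrivial, one has $J\bar J=r$
\cite[Thm.~2.1.3]{B-E-W}. An element $u$ has $1+\rho(u)$ square roots,
and $\sum_u\chi(u)=0$. Therefore, for every $d\in\F_r$,
\begin{equation}\label{fibre}
\sum_y\chi(d-y^2)=\sum_u\rho(u)\chi(d-u)=\chi(d)\rho(d)\,J .
\end{equation}
In the last step one replaces $u$ by $du$ if $d\neq0$; if $d=0$ both
sides vanish.

\begin{prop}\label{valueJ}
If $r\equiv1\bmod3$, then $\rho(-1)(J^2+\bar J^2)=\alpha^n+\beta^n$.
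\end{prop}

\begin{proof}
Take $d=1$ in \eqref{fibre} and pair $y$ with $-y$. This shows
$J\equiv1\bmod2$, so $J$ occurs in the list \eqref{list}. If
$p\equiv2\bmod3$, then $n$ is even, $J=\pm p^{n/2}$, and both sides
equal $2p^n$.

If $p\equiv1\bmod3$, it suffices to show that $p\nmid J$, for this
leaves only $J=\pm\pi^n$ and $J=\pm\bar\pi^n$. Write $r=6k+1$ and
$p=6k_0+1$. One of the two ring homomorphisms $\Z[\w]\to\F_r$ sends
$\chi(u)$ to $u^{4k}$ for a generator $u$ of $\F_r^*$, and hence for all
$u$. It sends $J$ to
\[
\sum_u u^{4k}(1-u)^{3k}=-\binom{3k}{2k}=-\binom{3k_0}{2k_0}^{n}\neq0 .
\]
The first equality holds because, for $j>0$, the sum $\sum_uu^j$ is $-1$
if $6k\mid j$ and $0$ otherwise. The second follows by comparing
coefficients of $X^{2k}$ in
$(1+X)^{3k}=\prod_{j=0}^{n-1}(1+X^{p^j})^{3k_0}$, an identity which holds
in $\F_p[X]$ since $k=k_0(1+p+\dots+p^{n-1})$. The result is nonzero
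because $3k_0<p$. Thus $p\nmid J$.
\end{proof}

\section{The eta quotient and its coefficients}

Let $P(X)=\prod_{k\geq1}(1-X^k)$ and $q=e^{2\pi iz}$, so that
$\eta(z)=e^{2\pi iz/24}P(q)$. The function occurring in \cite{K-T} is
\begin{equation}\label{deff}
f=\frac{\eta(4z)^9\eta(12z)^9}
{\eta(2z)^3\eta(6z)^3\eta(8z)^3\eta(24z)^3}=\sum_{m\geq1}c_mq^m .
\end{equation}
Separating even and odd $k$ gives $P(X)P(-X)=P(X^2)^3/P(X^4)$. Using
this for $X=q^2$ and $X=q^6$, one finds $f=qP(-q^2)^3P(-q^6)^3$. In
other words,
\begin{equation}\label{twist}
f(z)=-i\,h(z+\tfrac14),\quad\text{where}\quad
h=qP(q^2)^3P(q^6)^3=\eta(2z)^3\eta(6z)^3 .
\end{equation}

\begin{prop}\label{coeff}
For all $m\geq1$ one has
$c_m=\frac12\leg{-4}{m}\sum_{\gamma\in A_m}\gamma^2$. In particular,
\[
c_{p^n}=\sum_{j=0}^n\alpha^j\beta^{n-j}.
\]
\end{prop}

\begin{proof}
Jacobi's identity \cite[Thm.~357]{H-W} says that
$P(X)^3=\sum aX^{(a^2-1)/8}$, summed over all integers
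$a\equiv1\bmod4$. Hence
\[
h=\frac12\sum_{a\equiv b\equiv\pm1\bmod4}ab\,q^{(a^2+3b^2)/4}.
\]
As $(a,b)$ runs over these pairs, $\delta=(a+b\sqrt{-3})/2$ runs over
$\w^2+2\Z[\w]=\w^2A$. The exponent of $q$ is the norm of $\delta$, and
$ab/2=\im(\delta^2)/\sqrt3$. Write $\delta=\w^2\gamma$ and put
$s=\sum_{\gamma\in A_m}\gamma^2$, which is real because $A_m$ is stable
under conjugation. The coefficient of $q^m$ in $h$ is then
$\im(\w s)/\sqrt3=s/2$. Only odd $m$ occur, and by \eqref{twist} passing
from $h$ to $f$ multiplies this coefficient by $i^{m-1}=\leg{-4}{m}$.
The formula for $c_{p^n}$ now follows from \eqref{list} and
\eqref{alpha}.
\end{proof}

\begin{prop}\label{cusp}
The function $f$ is a cusp form on $\Gamma_0(48)$ of weight $3$ and
character $\leg{-3}{\cdot}$.
\end{prop}

\begin{proof}
Recall the following rule \cite[Thm.~1.64]{On}. If $e_d$ $(d\mid M)$ are
integers such that $w=\frac12\sum e_d$ is an integer and
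$\sum de_d\equiv\sum(M/d)e_d\equiv0\bmod24$, then $\prod\eta(dz)^{e_d}$
transforms under $\Gamma_0(M)$ with weight $w$ and character
$\leg{D}{\cdot}$, where $D=(-1)^w\prod d^{e_d}$. For $f$ and $M=48$ one
finds $w=3$, both sums equal $24$, and $D=-48^3=-3\cdot192^2$.

Since $(\im z)^{1/4}|\eta(z)|$ is bounded on the upper half plane,
\eqref{twist} shows that $(\im z)^{3/2}|f(z)|$ is bounded as well. So
$f$ vanishes at every cusp.
\end{proof}

\section{Counting solutions over finite fields}

\begin{prop}\label{count}
If $r\equiv2\bmod3$, then $N(p,n)=r^2$. If $r\equiv1\bmod3$, then, in
the notation of section~\ref{sumJ},
\[
N(p,n)=r^2+2r+\rho(-1)(J^2+\bar J^2).
\]
\end{prop}

\begin{proof}
Write \eqref{weier} as $(-x)^3=d_t-y^2$, with $d_t=t^4(1-t^2)^3$. If
$r\equiv2\bmod3$, then cubing is a bijection of $\F_r$, so each pair
$(t,y)$ gives exactly one $x$.

If $r\equiv1\bmod3$, the pair $(t,y)$ gives
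$1+\chi(d_t-y^2)+\bar\chi(d_t-y^2)$ values of $x$. For every $t$,
including $0$ and $\pm1$, one has
$\chi(d_t)\rho(d_t)=\chi(t)\rho(1-t^2)$. So \eqref{fibre} yields
\[
N(p,n)=r^2+JT+\bar J\,\bar T,\qquad T=\sum_t\chi(t)\rho(1-t^2).
\]
Since $\chi(t)=\bar\chi(t^2)$, we may sum over $u=t^2$ instead:
\begin{align*}
T&=\sum_u\bigl(1+\rho(u)\bigr)\bar\chi(u)\rho(1-u)\\
&=\bar J+\sum_{u\neq0}\chi(u^{-1})\rho(u^{-1}-1)
\ =\ \bar J+\rho(-1)J .
\end{align*}
Hence $JT=r+\rho(-1)J^2$, and the proposition follows.
\end{proof}

We can now assemble the theorem of Kuwata and Top, in its corrected
form.

\begin{theorem}\label{main}
For every prime $p\geq5$ and every $n\geq1$, the equation
$y^2=x^3-t^4(t^2-1)^3$ has exactly
\[
N(p,n)=p^{2n}+p^n+\leg{-3}{p}^np^n+a_{p^n}
\]
solutions $(t,x,y)\in\F_{p^n}^3$, where $a_{p^n}$ admits both of the
following descriptions.
\begin{enumerate}
\item Let $f=\sum c_mq^m$ be the eta quotient \eqref{deff}, which is a
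cusp form on $\Gamma_0(48)$ of weight $3$ and character
$\leg{-3}{\cdot}$. Then $a_p=c_p$, and
\[
a_{p^n}=c_{p^n}-\leg{-3}{p}p^2c_{p^{n-2}}\qquad(n\geq2).
\]
\item If $p\equiv2\bmod3$, then $a_{p^n}=0$ for odd $n$ and
$a_{p^n}=2p^n$ for even $n$.

If $p\equiv1\bmod3$, choose integers $u,v,j$ with $p=u^2-uv+v^2$ and
$u+v\w\equiv\w^j\bmod2\Z[\w]$. Then $a_{p^n}=\alpha^n+\bar\alpha^n$,
where $\alpha=\leg{-4}{p}\w^j(u+v\w)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The formula for $N(p,n)$ holds with $a_{p^n}=\alpha^n+\beta^n$, where
$\alpha,\beta$ are as in \eqref{alpha}. For $r\equiv1\bmod3$ this
follows from Propositions \ref{count} and \ref{valueJ}. For
$r\equiv2\bmod3$ one has $p\equiv2\bmod 3$ and $n$ odd, and both sides
equal $r^2$.

Description (2) is \eqref{alpha} with $\pi=\w^{-j}(u+v\w)$. Description
(1) follows from Propositions \ref{coeff} and \ref{cusp}, since
$c_1=1$, $c_p=\alpha+\beta$, and
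$c_{p^n}-\alpha\beta\,c_{p^{n-2}}=\alpha^n+\beta^n$ for $n\geq2$.
\end{proof}

\begin{remark}\label{correction}
The statement in \cite[Thm.~6.2]{K-T} has $a_{p^n}=c_{p^n}$ for all $n$
in (1), and $p^n$ in place of $2p^n$ in (2). It agrees with
Theorem~\ref{main} when $n=1$ or $p^n\equiv2\bmod3$, and its part (2)
agrees for all $n$ when $p\equiv1\bmod3$. The Hecke character and the
cusp form found there are not affected.

One can see independently of our proof that both changes are needed. Let
$r=25$ or $49$. The solutions of \eqref{weier} with $x\neq0$ come in
triples $(t,\w^jx,y)$. Since $\sum_t\rho(1-t^2)=-\rho(-1)=-1$, those
with $x=0$ number $r+\sum_{t\neq0}\rho(1-t^2)=r-2$. So
$N(p,2)\equiv2\bmod3$ for $p=5,7$. Now $c_{25}=25$ and $c_{49}=-45$.
Both printed descriptions give $N(5,2)=700$ and the first gives
$N(7,2)=2454$, contrary to this congruence. Theorem~\ref{main} gives
$725$ and $2405$.
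\end{remark}

\begin{remark}\label{zeta}
To pass from \eqref{weier} to the $K3$ surface $S$, put
$\varepsilon=\leg{-3}{p}^n$ and $\varepsilon'=\leg{-4}{p}^n$. The
substitution
\[
(x,y,z)\longmapsto\bigl(y,\ (y^3-y)z/x,\ (y^3-y)^2/x\bigr)
\]
from \cite[\S3]{K-T} maps the part $x(y^3-y)\neq0$ of \eqref{quartic}
bijectively onto the part $y(t^3-t)\neq0$ of \eqref{weier}. The
complements have $2r-1+2(2+\varepsilon)(r-1)$ and
$4r-1-2(2+\varepsilon)$ points over $\F_r$, respectively. So
\eqref{quartic} has $N(p,n)+2(1+\varepsilon)r$ solutions.

The projective closure of \eqref{quartic} is smooth at infinity, where
the four concurrent lines $xy(x^2+y^2)=0$ add $1+(3+\varepsilon')r$
points. Its singularities lie over the five nodes of the curve
$xy(x^2+y^2-1)=0$. These nodes and their branches are rational, so each
singularity has the form $uv=z^3$ over $\F_p$. One blow-up resolves it,
replacing it by two rational lines and adding $2r$ points. Altogether
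\[
\#S(\F_r)=1+r^2+(16+3\varepsilon+\varepsilon')r+\alpha^n+\beta^n ,
\]
which determines the zeta function of $S$ at every $p\geq5$.
\end{remark}

\begin{remark}
The Picard number of $S$ over $\C$ was not used above, but it too can be
seen quickly. Let $\tau$ be the automorphism $z\mapsto\w z$ of $S$. The
ten exceptional curves and the four lines at infinity from
Remark~\ref{zeta} are each stable under $\tau$. Their classes are
independent, since the intersection matrix consists of five blocks of
type $A_2$ and one block with eigenvalues $1,-3,-3,-3$.

On $z=\w^jxy$ the equation \eqref{quartic} becomes
$xy(x^2-1)(y^2-1)=0$. For each $j$, take the three lines given there by
$x=1$, $y=1$ and $x=-1$; they form a chain of type $A_3$. Lines with
different $j$ meet only in singular points, where the blow-up separates
them. So $S$ contains three disjoint chains, permuted cyclically by
$\tau$. They span a space of dimension $9$, in which the eigenvalues
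$\w$ and $\w^2$ of $\tau$ account for dimension $6$. The Picard number
is therefore at least $14+6=20$, the largest value possible for a
complex $K3$ surface.
\end{remark}

\end{document}
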